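\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\def\rd{\mathrm{d}}
\def\CL{\mathcal{L}}
\def\CA{\mathcal{A}}
\def\R{\mathbb{R}}
\def\tg{\widetilde{\mathfrak{g}}}
\def\hg{\widehat{\mathfrak{g}}}
\def\fk{\mathfrak{k}}
\def\tH{\widetilde{H}}
\def\tQ{\widetilde{Q}}
\def\te{\widetilde{\epsilon}}
\def\tS{\widetilde{\Sigma}}

\title{\bf Dirac Sigma Models from Gauging:\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salnikov and Strobl obtained the Dirac sigma model from an equivariantly closed
extension of the Wess-Zumino 3-form, and stated that the extension is unique if the
3-form is non-zero on a dense set of orbits. We give a short derivation, without an
auxiliary metric or a general ansatz. Existence follows from one identity, and all
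extensions are parametrized by one function subject to two linear equations.

Taken literally, the uniqueness statement turns out to be false, already for a twisted
symplectic 4-manifold. We prove it with two amendments, neither of which can be dropped.
The equations defining the symmetries have to be read point by point, or else merged
into one, and the points where the Dirac structure equals the tangent space have to be
removed from the orbits.
\end{abstract}

\section{Introduction and Motivation}

The easiest two-dimensional functional to gauge is $\int_\Sigma X^*\sigma$, where
$X\colon\Sigma\to M$ is a map and $\sigma$ a 2-form on $M$ invariant under a Lie algebra
of vector fields $\rho_a$. One introduces 1-forms $\CA^a$ on $\Sigma$, puts
$V^i=\rho^i_a(X)\CA^a$, and passes to the minimally coupled functional
\begin{equation}\label{eq:min}
\int_\Sigma \tfrac12\,\sigma_{ij}(X)\,(\rd X^i-V^i)\wedge(\rd X^j-V^j)\,.
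\end{equation}
A Wess-Zumino term, the integral of a closed 3-form $H$ over a 3-manifold $\tS$ with
boundary $\Sigma$, cannot in general be treated in this way. Gauging it amounts to
extending $H$ to an equivariantly closed form \cite{HS,FS}.

The Dirac sigma model (DSM) of Kotov, Schaller and Strobl \cite{KSchS} contains both the
G/G WZW model and the twisted Poisson sigma model \cite{KlS}. Its gauge field
$\CA=V\oplus A$ takes values in an $H$-twisted Dirac structure $D\subset TM\oplus T^*M$,
and the metric-independent part of its action is
\begin{equation}\label{eq:DSM}
S^0_{DSM}=\int_\Sigma \Big(A_i\wedge\rd X^i-\tfrac12 A_i\wedge V^i\Big)
+\int_{\tS}X^*H\,.
\end{equation}
Salnikov and Strobl \cite{SS} explained this functional by gauging, using the Lie
algebroid version of equivariant cohomology of \cite{KS} and a Lie algebra $\tg$
associated to $(D,H)$. Their main theorem assumes that the orbits of $D$ on which $H$
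does not pull back to zero are dense, and makes two assertions: $H$ has a
$\tg$-equivariantly closed extension which yields (\ref{eq:DSM}), and it has no other.
The proof outlines a long computation. A metric is used to encode $D$ in an orthogonal
operator, and the conditions are imposed on an ansatz with six types of terms. Salnikov
\cite{S} presented the computation for twisted Poisson structures, where no metric is
needed. We know of no other proof.

Here we prove the first assertion for every Dirac structure, with no hypothesis on $H$,
and determine all the other extensions. \emph{The second assertion cannot be proved as it
stands, because it is false.} We give a counterexample, which applies to Theorem~3.2 of
\cite{S} as well.\footnote{We refer to the arXiv versions of \cite{SS} and \cite{S}.}
In both arguments, algebraic conditions fix the extension up to a prefactor, which is then
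treated as a constant. In fact it is a function, and the differential equation defining
$\tg$ may have too few solutions to determine it.

Uniqueness does hold after two amendments. First, one needs enough symmetries. One may
assume that $\tg$ is transitive along the orbits. Without any such assumption, one may
read the two equations defining $\tg$ point by point, or replace them by their sum.
Second, the orbits have to be taken in the open set where $D_x\neq T_xM$. This second
amendment costs nothing for twisted Poisson structures, for Dirac structures without open
orbits, or for real-analytic $H$. A second counterexample shows that it is needed in
general.

Several ingredients come from earlier work. The generators of section~\ref{sec:BRST} go
back to Kalkman \cite{Ka} and to \cite{KS}. They were applied to the present problem in
\cite{S}, where the standard equivariant extension is also written as $H$ plus an exact
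term. Imposing the algebraic symmetries first is the strategy of \cite{SS}. Merging the
two equations is suggested, for other purposes, in the outlook of \cite{SS}, and the
merged equation is a case of the invariance condition (2.29) of \cite{CDJS}. Our
Proposition uses the observation of \cite{KSaS} that $V$ and $A$ transform by the
Courant-Dorfman bracket. The relation between Dirac structures and cocycles in the Weil
algebra is known from the theory of IM 2-forms \cite{BCWZ,AC}. None of these results is
assumed below. We take from the literature only that a Dirac structure is a Lie algebroid
\cite{C,SW}, and so has orbits and a homological vector field \cite{V}.

\section{Dirac structures and the algebras to gauge}\label{sec:G}

Let $H$ be a closed 3-form on a manifold $M$ of dimension $n\geq2$. For a section
$\epsilon=(v,\alpha)$ of $TM\oplus T^*M$ put
\[
\kappa\equiv\kappa_\epsilon:=\iota_vH-\rd\alpha\,.
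\]
In terms of this 2-form the twisted Courant-Dorfman bracket reads
\begin{equation}\label{eq:bracket}
[\epsilon,(w,\beta)]=(\CL_vw,\ \CL_v\beta+\iota_w\kappa)\,.
\end{equation}
A Dirac structure is a subbundle $D\subset TM\oplus T^*M$ of rank $n$ which is isotropic
for the pairing $\alpha(w)+\beta(v)$ and whose sections are closed under
(\ref{eq:bracket}). Let $\rho\colon D\to TM$ and $\tau\colon D\to T^*M$ be the
projections. We write a local frame as $e_a=(\rho_a,\tau_a)$, with
$[e_b,e_c]=C^a_{bc}e_a$. The orbits of $D$ are the maximal connected immersed
submanifolds with tangent spaces $\rho(D_x)$. A set of orbits is dense if its union is.
We will also use the open set
\[
U:=\{x\in M\mid\tau_x\neq0\}=\{x\in M\mid D_x\neq T_xM\}\,.
\]

Symmetries are parametrized by \emph{pairs} $(\epsilon,\gamma)$, where
$\epsilon=(v,\alpha)=\epsilon^ae_a\in\Gamma(D)$ and
$\gamma=\gamma^a\otimes e_a\in\Gamma(T^*M\otimes D)$. The algebra of \cite{SS} and its
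merged version are
\begin{align}
\tg&=\{(\epsilon,\gamma)\mid \kappa_\epsilon=0\,,\ \ \gamma^a\wedge\tau_a=0\}\,,
\label{eq:tg}\\
\hg&=\{(\epsilon,\gamma)\mid \kappa_\epsilon+\gamma^a\wedge\tau_a=0\}\ \supset\ \tg\,.
\label{eq:hg}
\end{align}
We call a set of pairs \emph{transitive} if its vector fields $v$ span $\rho(D_x)$ for
all $x$ in a dense subset of $M$.

The set $\hg$ is always transitive. To see this, call a point regular if the rank $r$ of
$\tau$ is constant near it. Since the rank is bounded and lower semicontinuous, regular
points are dense. Near such a point there is an \emph{adapted frame}, in which
$\tau_1,\dots,\tau_r$ are independent and $\tau_a=0$ for $a>r$. The $n-r$ vector fields
$\rho_a$, $a>r$, are then independent, so by isotropy they span the common kernel of
$\tau_1,\dots,\tau_r$. Let $\epsilon$ be any section of $D$ with small compact support
around the point. For $a,b>r$, pairing $[\epsilon,e_a]$ with $e_b$ gives
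$\kappa(\rho_a,\rho_b)=0$. Completing $\tau_1,\dots,\tau_r$ to a coframe, we can
therefore write $\kappa=-\gamma^a\wedge\tau_a$ with compactly supported 1-forms
$\gamma^a$. Thus $(\epsilon,\gamma)\in\hg$, which proves transitivity.

\section{BRST-picture of the extension problem}\label{sec:BRST}

We recall the problem posed in \cite{SS}. The differential forms on $D[1]$ make up a
graded commutative algebra, generated locally by $x^i$, $\xi^a$, $\theta^i=\rd x^i$ and
$\psi^a=\rd\xi^a$, of total degrees $0,1,1,2$. It contains $\Omega(M)$ as the expressions
in $x$ and $\theta$. We write
\[
u^i=\xi^a\rho^i_a\,,\qquad p_i=\xi^a\tau_{ai}
\]
for the two components of the tautological section $\xi^ae_a$. The homological vector
field of $D$ is given by $Qx^i=u^i$ and $Q\xi^a=-\frac12C^a_{bc}\xi^b\xi^c$. Its Lie
derivative $\CL_Q$ anticommutes with $\rd$, and $\tQ=\rd+\CL_Q$ squares to zero. A pair
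$(\epsilon,\gamma)$ acts by the derivation of degree $-1$
\begin{equation}\label{eq:te}
\te=\CL_\epsilon+\gamma^aI_a\,,\qquad
\CL_\epsilon=\epsilon^a\frac{\partial}{\partial\xi^a}-\rd\epsilon^a\,I_a\,,\qquad
I_a=\frac{\partial}{\partial\psi^a}\,,
\end{equation}
where $\CL_\epsilon$ again anticommutes with $\rd$. For a set $\fk$ of pairs, a
\emph{$\fk$-equivariantly closed extension} of $H$, or $\fk$-extension for short, is a
form $\tH$ of total degree 3 such that
\begin{equation}\label{eq:ext}
\tH|_0=H\,,\qquad \tQ\tH=0\,,\qquad \te\tH=0\quad\text{for all }(\epsilon,\gamma)\in\fk\,.
\end{equation}
Here $|_0$ sets $\xi=\psi=0$. The associated action is $\int_{\tS}\widetilde f^*\tH$,
where $\widetilde f^*$ is the algebra morphism to $\Omega(\tS)$ with
$\widetilde f^*x^i=X^i$, $\widetilde f^*\xi^a=\CA^a$ and
$\widetilde f^*\tQ=\rd\widetilde f^*$. We use the same letters for the fields on $\Sigma$
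and their extensions to $\tS$. In particular, $\widetilde f^*u^i=V^i$ and
$\widetilde f^*p_i=A_i$.

It is convenient to trade $\theta$ and $\psi$ for the generators
\[
y^i=\tQ x^i=\theta^i+u^i\,,\qquad z^a=\tQ\xi^a=\psi^a-\tfrac12C^a_{bc}\xi^b\xi^c\,.
\]
From now on $\partial/\partial\xi^a$ is taken at fixed $x,y,z$. Then
$\tQ=y^i\partial/\partial x^i+z^a\partial/\partial\xi^a$ and
$I_a=\partial/\partial z^a$, so
\begin{equation}\label{eq:comm}
I_a\tQ-\tQ I_a=\partial/\partial\xi^a\,.
\end{equation}
A $\tQ$-closed form that does not depend on $z$ therefore does not depend on $\xi$
either. Since $|_0$ sets $\xi=z=0$ and renames $y$ as $\theta$, we conclude that
\begin{equation}\label{eq:rigid}
\tQ F=0\,,\quad F|_0=0\,,\quad I_aF=0\ \text{ for all }a
\qquad\Longrightarrow\qquad F=0\,.
\end{equation}
For $\beta\in\Omega(M)$, let $\overline\beta$ be the result of replacing each $\theta^i$
by $y^i$. As $\te x^i=0$, $\te y^i=\te u^i=v^i$ and $\te p_i=\alpha_i$, we have
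\begin{equation}\label{eq:bar}
\overline\beta|_0=\beta\,,\qquad \tQ\overline\beta=\overline{\rd\beta}\,,\qquad
\te\,\overline\beta=\overline{\iota_v\beta}\,,\qquad
\widetilde f^*\overline\beta=X^*\beta\,.
\end{equation}

\section{The Dirac sigma model and its uniqueness}

We begin with the case in which minimal coupling suffices. Let
$D=\{(v,\iota_v\omega)\}$ be the graph of a 2-form and $H=-\rd\omega$. Then
$\kappa=-\CL_v\omega$, and (\ref{eq:bracket}) shows that $D$ is a Dirac structure. Since
$\te$ annihilates $\Omega(M)$, the operator $\te\tQ$ acts on $\Omega(M)$ as a derivation.
It sends $x^i$ to $v^i$ and $\theta^i$ to $-\te\,\rd u^i=\rd v^i-\gamma^a\rho_a^i$. Thus
any 2-form $\sigma$ on $M$ satisfies
\begin{equation}\label{eq:sigma}
(\tQ\sigma)|_0=\rd\sigma\,,\qquad
\te\tQ\sigma=\CL_v\sigma-\gamma^a\wedge\iota_{\rho_a}\sigma\,,
\end{equation}
and the action associated to $\tQ\sigma$ is (\ref{eq:min}). In particular, $-\tQ\omega$
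is a $\tg$-extension of $H$.

This case already contains a counterexample to the uniqueness asserted in \cite{SS,S}.
On $M=\R^2\times T^2$, with $x^3$ and $x^4$ periodic, take
\begin{equation}\label{eq:ex}
\omega_0=\rd x^1\wedge\rd x^2+\rd x^3\wedge\rd x^4\,,\quad
\omega=e^{x^1}\omega_0\,,\quad
H=-e^{x^1}\rd x^1\wedge\rd x^3\wedge\rd x^4\,.
\end{equation}
The graph of $\omega$ is a twisted Poisson structure whose only orbit is $M$, and $H$
vanishes nowhere. Let $(\epsilon,\gamma)\in\tg$. The equation $\CL_v\omega=0$ reads
$\rd\iota_v\omega_0=-v^1\omega_0$. Applying $\rd$ gives $\rd v^1\wedge\omega_0=0$, so
$v^1$ is constant, and integrating over $T^2$ gives $v^1=0$. Hence $\CL_v\omega_0=0$.
Moreover, $\gamma^a\wedge\iota_{\rho_a}\omega_0=e^{-x^1}\gamma^a\wedge\tau_a=0$. By
(\ref{eq:sigma}),
\[
-\tQ(\omega+c\,\omega_0)\quad\text{is a $\tg$-extension of $H$ for every }c\in\R\,,
\]
and by (\ref{eq:min}) different values of $c$ give different actions. Note that $\tg$
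does contain symmetries with $\iota_vH\neq0$, such as $v=\partial_3$. What it lacks is a
symmetry that moves $x^1$.

We now return to an arbitrary Dirac structure. The candidate for the extension can be read
off from (\ref{eq:DSM}):
\begin{equation}\label{eq:HD}
\tH_D:=\overline H+\tQ B\,,\qquad B:=p_i\big(y^i-\tfrac12u^i\big)\,.
\end{equation}
It is globally defined and $\tQ$-closed. As $\tQ B$ lies in the ideal generated by $\xi$
and $z$, we also have $\tH_D|_0=H$. The remaining condition in (\ref{eq:ext}) is settled
by the following

\medskip
\noindent\textbf{Proposition.} For every pair $(\epsilon,\gamma)$ one has
$\ \te\tH_D=\kappa_\epsilon+\gamma^a\wedge\tau_a$.

\medskip
\noindent\textbf{Proof.} Isotropy says that $p_iv^i=-\alpha_iu^i$ for every
$(v,\alpha)\in D$. Hence
\begin{equation}\label{eq:B}
\begin{aligned}
\te B&=\alpha_i\big(y^i-\tfrac12u^i\big)-\tfrac12p_iv^i=\overline\alpha\,,\\
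\partial B/\partial\xi^a&=\tau_{ai}\big(y^i-\tfrac12u^i\big)+\tfrac12p_i\rho_a^i
=\tau_{ai}\theta^i=\tau_a\,.
\end{aligned}
\end{equation}
By (\ref{eq:comm}), the second line gives $I_a\tH_D=\tau_a$. It remains to show that
$\CL_\epsilon\tH_D=\kappa$.

The even derivation $\delta=\tQ\CL_\epsilon+\CL_\epsilon\tQ$ commutes with $\tQ$ and
satisfies
\[
\delta x^i=v^i\,,\qquad
\delta\xi^a=u^j\partial_j\epsilon^a-C^a_{bc}\epsilon^b\xi^c=-\xi^c\,[\epsilon,e_c]^a\,.
\]
By (\ref{eq:bracket}) we thus have
$\delta u^i=\xi^a\big(v(\rho_a^i)-(\CL_v\rho_a)^i\big)$ and
$\delta p_i=\xi^a\big(v(\tau_{ai})-(\CL_v\tau_a+\iota_{\rho_a}\kappa)_i\big)$. Together
with $\delta y^i=\tQ v^i$, this gives
\[
\delta y^i=y^j\partial_jv^i\,,\qquad \delta u^i=u^j\partial_jv^i\,,\qquad
\delta p_i=-p_j\partial_iv^j-u^j\kappa_{ji}\,.
\]
The derivatives of $v$ cancel in $\delta B$, which leaves
\[
\delta B=-\kappa_{ji}\,u^j\big(y^i-\tfrac12u^i\big)=\kappa-\overline\kappa\,.
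\]
The last step is the expansion of $\kappa=\frac12\kappa_{ji}(y^j-u^j)(y^i-u^i)$. By
(\ref{eq:bar}) and (\ref{eq:B}),
\[
\CL_\epsilon\tH_D=\overline{\iota_vH}+\delta B-\tQ\overline\alpha
=\overline\kappa+\delta B=\kappa\,.\qquad\square
\]

So $\hg$ consists of exactly those pairs that annihilate $\tH_D$.\footnote{It follows
that $\hg$ is a Lie algebra for the derived bracket $[[\te,\tQ],\te']$, although we will
not need this. Give $\xi$ and $\psi$ ghost number one. The derivations (\ref{eq:te}) are
precisely those of ghost number $-1$ and form degree $0$. There are no non-zero
derivations of ghost number $-2$, so they anticommute and form a Lie algebra under the
derived bracket. Those annihilating a given $\tQ$-closed form make up a subalgebra.}
We can now state the main result.

\medskip
\noindent\textbf{Theorem.} Let $H$ be a closed 3-form on $M$, $D$ an $H$-twisted Dirac
structure, and $\tg\subset\fk\subset\hg$.
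\begin{itemize}
\item[(a)] $\tH_D$ is a $\fk$-extension of $H$, and
$\int_{\tS}\widetilde f^*\tH_D=S^0_{DSM}$.
\item[(b)] A form $\tH$ of total degree 3 on $D[1]$ is a $\fk$-extension of $H$ if and
only if it equals $\tH_D$ outside the closure of $U$ and $\tH_D+\tQ(\mu B)$ over $U$,
where $\mu\in C^\infty(U)$ satisfies
\begin{equation}\label{eq:mu}
v(\mu)=0\,,\qquad \rd\mu\wedge\alpha+\mu\,\iota_vH=0
\qquad\text{for all }\big((v,\alpha),\gamma\big)\in\fk\,.
\end{equation}
\item[(c)] Suppose that the orbits of $D|_U$ on which the pullback of $H$ is not
identically zero are dense in $U$. Then $\tH_D$ is the only $\hg$-extension of $H$. More
generally, it is the only $\fk$-extension whenever $\fk$ is transitive.
\end{itemize}

\noindent\textbf{Proof.} (a) The first claim follows from the Proposition. The second is
Stokes' theorem, since
$\widetilde f^*\tH_D=X^*H+\rd\big(A_i\wedge\rd X^i-\frac12A_i\wedge V^i\big)$.

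\smallskip
(b) Let $\tH$ be a $\fk$-extension, and put $\Delta=\tH-\tH_D$ and $\Delta_a=I_a\Delta$.
Each $\Delta_a$ has degree one, so at each point it is a linear combination of the odd
generators $\theta^i$ and $\xi^b$. Take an adapted frame near a regular point. After
multiplication by a cut-off function, the tensors
\[
\gamma=\tau_a\otimes e_b+\tau_b\otimes e_a\quad(a,b\leq r)\,,\qquad
\gamma=\rd x^i\otimes e_a\quad(a>r)
\]
define elements $(0,\gamma)$ of $\tg$. These annihilate $\Delta$, which means that
\[
\tau_a\Delta_b+\tau_b\Delta_a=0\quad(a,b\leq r)\,,\qquad
\theta^i\Delta_a=0\quad(a>r)\,.
\]
Since $n\geq2$, the second equation gives $\Delta_a=0$ for $a>r$. The first one gives
$\Delta_a=\mu_a\tau_a$ (no sum) when $a=b$, and then $\mu_a=\mu_b$ when $a\neq b$. At
every regular point there is thus a number $\mu$ with
\begin{equation}\label{eq:prop}
\Delta_a=\mu\,\tau_a\qquad\text{for all }a\,,
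\end{equation}
a relation which does not depend on the frame. Near any point of $U$ some component
$\tau_{ai}$ is non-zero, and dividing the corresponding component of $\Delta_a$ by it
extends $\mu$ smoothly. Regular points being dense, (\ref{eq:prop}) holds on all of $U$
with a unique $\mu\in C^\infty(U)$, and $\Delta_a=0$ outside the closure of $U$.

By (\ref{eq:comm}) and (\ref{eq:B}), $I_a\tQ(\mu B)=\mu\tau_a$. So (\ref{eq:rigid}) gives
$\Delta=\tQ(\mu B)$ over $U$ and $\Delta=0$ outside its closure. For a pair in $\fk$ we
have $\te\tQ B=-\te\,\overline H=-\overline{\iota_vH}$ by (a), and therefore
\begin{equation}\label{eq:last}
\te\,\tQ(\mu B)=\te\big(\overline{\rd\mu}\,B+\mu\,\tQ B\big)
=v(\mu)\,B-\overline{\rd\mu\wedge\alpha+\mu\,\iota_vH}\,.
\end{equation}
In the generators $x,\xi,y,z$, the last term is the part free of $\xi$, and the part
linear in $\xi$ is $v(\mu)p_iy^i$. As $p_iy^i$ vanishes nowhere on $U$, the vanishing of
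(\ref{eq:last}) is equivalent to (\ref{eq:mu}).

Conversely, by (a) and (\ref{eq:last}), a form of the stated kind satisfies
(\ref{eq:ext}) over $U$ and outside its closure, hence everywhere by continuity.

\smallskip
(c) We saw in section~\ref{sec:G} that $\hg$ is transitive, so let $\fk$ be transitive
and $\mu$ as in (b). The first equation in (\ref{eq:mu}) gives $\rho_a(\mu)=0$ on a dense
subset of $U$, hence on $U$. So $\mu$ is constant on each orbit of $D|_U$. Evaluating the
second equation on $\rho_b,\rho_c$ now gives $\mu H(v,\rho_b,\rho_c)=0$. By transitivity
and continuity again,
\[
\mu\,H(\rho_a,\rho_b,\rho_c)=0\qquad\text{on }U\,.
\]
Thus $\mu$ vanishes on each orbit on which the pullback of $H$ is non-zero somewhere.
These orbits are dense, so $\mu=0$. Then $\tH=\tH_D$ over a dense subset of $M$, and
hence everywhere. $\square$

\medskip
One can also keep the two separate equations (\ref{eq:tg}) of \cite{SS}, with no
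transitivity assumption. They then have to be treated as constraints on the values of
$\epsilon^a$, $\rd\epsilon^a$ and $\gamma^a$ at a point, as is natural in a computation
in local coordinates.

\medskip
\noindent\textbf{Corollary.} Under the hypothesis on $H$ in (c), $\tH_D$ is the unique
$\tQ$-closed form $\tH$ of total degree 3 with $\tH|_0=H$ such that $\te\tH$ vanishes at
$x\in M$ whenever the pair $(\epsilon,\gamma)$ satisfies the equations (\ref{eq:tg})
at $x$.

\medskip
\noindent\textbf{Proof.} $\tH_D$ has this property by the Proposition. Suppose that $\tH$
has it, and let $(\epsilon,\gamma)\in\hg$ and $x\in M$. Choose $\eta\in\Gamma(D)$ with
$\eta^a=\epsilon^a$ and $\rd\eta^a=\rd\epsilon^a-\gamma^a$ at $x$. By (\ref{eq:te}),
$\CL_\eta=\te$ at $x$. Applying both sides to $\tH_D$ gives $\kappa_\eta=0$ at $x$, and
so $\te\tH=\CL_\eta\tH=0$ at $x$. Hence $\tH$ is a $\hg$-extension, and (c) applies.
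$\square$

\medskip
It remains to compare the hypothesis in (c) with the one of \cite{SS}, which concerns the
orbits of $D$ itself. The orbits of $D|_U$ are the connected components of the sets
$L\cap U$, where $L$ is an orbit of $D$. If $x\notin U$, then $D_x=T_xM$ and the orbit
through $x$ is open. So $U=M$, and the two hypotheses coincide, when $D$ has no open
orbits. The same is true for twisted Poisson structures, where $\tau$ is invertible. The
hypothesis of \cite{SS} also implies ours when $H$ is real-analytic, since on an open
orbit $H$ then vanishes either identically or on a nowhere dense set.

For general smooth data the passage to $U$ cannot be avoided. On $M=\R^3$ choose 2-forms
$\omega_1,\omega_2$ with disjoint compact supports, such that $\rd\omega_1\neq0$ and
$\omega_2$ is closed and non-zero. Let $D$ be the graph of $\omega_1+\omega_2$. Its only
orbit is $M$, and $H=-\rd\omega_1$ is non-zero somewhere, which is all that \cite{SS}
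requires. Take $\mu\in C^\infty(M)$ equal to $0$ near the support of $\omega_1$ and to
$1$ near that of $\omega_2$. On $U$ we have $\rd\mu=0$ and $\mu H=0$, and $B$ vanishes
outside $U$. By (b), $\tH_D+\tQ(\mu B)$ is a $\hg$-extension, and it differs from $\tH_D$
because $\mu\tau\neq0$. Since $\hg$ contains every pair annihilating $\tH_D$, no choice
of pairs singles out $\tH_D$ in this example.

\section{Summary and Outlook}

Written as (\ref{eq:HD}), the extension is closed and yields the Dirac sigma model by
construction. Its equivariance reflects the fact that the bracket (\ref{eq:bracket}) is a
Lie derivative up to $\kappa$. Any other extension is determined by its derivative with
respect to $\psi$, and the algebraic symmetries force this derivative to be proportional
to $\tau$. Uniqueness thus becomes a question about the scalar equations (\ref{eq:mu}).
For the algebra $\tg$ of \cite{SS} they can have non-zero solutions, such as
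$\mu=e^{-x^1}$ in the example (\ref{eq:ex}).

Part (b) of the Theorem also parametrizes the ambiguities in the general case, as asked
for in the outlook of \cite{SS}, and it can decide uniqueness where (c) does not apply.
For a twisted Poisson structure $\Pi$ on a connected 3-manifold, for instance,
$v^j=\alpha_i\Pi^{ij}$ and $\iota_vH=\nu\wedge\alpha$ with
$\nu=\frac12\Pi^{ij}H_{ijk}\rd x^k$. For $\fk=\hg$ the equations (\ref{eq:mu}) reduce to
$\rd\mu=-\mu\nu$, so the extension is unique precisely when $\nu$ is not exact. It would
be interesting to find a similar cohomological criterion for arbitrary Dirac structures.

\end{document}
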